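# Sharp Recovery Thresholds for High-Dimensional Shuffled Regression: Global and Local Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** In shuffled linear regression one observes an $n\times d$ Gaussian design $X$ and responses $Y=\Pi XB+W$, where both the permutation $\Pi$ and the coefficient matrix $B$ are unknown. Sharp thresholds for recovering $\Pi$ are known for one response and $d=o(n)$. This paper determines them when $d/n\to\alpha\in(0,\infty)\setminus\{1\}$, for up to $\sqrt n/\log^2n$ responses and any spectrum of $B$ of polynomial size. Two explicit functions of the spectrum decide the outcome. One governs an all-or-nothing transition, and the two together govern exact recovery. For one response and $\alpha<1$, almost exact and exact recovery occur at signal-to-noise ratios $n^{2/(1-\alpha)}$ and $n^{\max\{4,\,2/(1-\alpha)\}}$. For $\alpha>1$ every permutation fits the data perfectly, yet an explicit multiple of $\log n$ strong responses is necessary and sufficient for exact recovery. The estimators need no knowledge of $B$.

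## 1. Introduction

Regression data sometimes arrive without the correspondence between covariates and responses. This happens in record linkage, in sensor networks that transmit no identifiers, and in point-set registration. The regression coefficients would reveal the correspondence, but they must be learned from the same unmatched data.

When there are few covariates, not knowing the coefficients costs nothing to first order. This paper determines the cost when the number of covariates is proportional to the sample size.

### 1.1 Problem Setup

**Definition 1 (Shuffled Regression Model).** Let $X_1,\dots,X_n\sim N(0,I_d)$ and $W_1,\dots,W_n\sim N(0,I_m)$ be independent. We observe the matrices $X$ and $Y$ with rows $X_i$ and
$$Y_i=B^\top X_{\pi^*(i)}+W_i,\qquad i=1,\dots,n.$$
The permutation $\pi^*$ and the matrix $B\in\mathbb R^{d\times m}$ are unknown.

Throughout, $n\to\infty$ and, for a fixed $C_0\ge1$,
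$$d/n\to\alpha\in(0,\infty)\setminus\{1\},\qquad 1\le m\le\sqrt n/\log^2n,\qquad \|B\|_F\le n^{C_0}.\tag{1}$$
The overlap $\mathrm{ov}(\hat\pi,\pi^*)$ is the fraction of indices at which $\hat\pi$ and $\pi^*$ agree. Recovery is *almost exact* if the overlap tends to one in probability, and *exact* if $P(\hat\pi=\pi^*)\to1$.

**Definition 2 (Global and Local Information).** For $s\ge0$ let
$$g_\alpha(s)=\frac12\max_{v>0}\Big\{\log\frac{1+s}{1+sv}-\alpha(v-1-\log v)\Big\}.$$
The maximizer $v=v_\alpha(s)\in(0,1]$ is the positive root of $sv/(1+sv)=\alpha(1-v)$. Put
$$h_\alpha(s)=\frac12\log\frac{1+s}{1+sv_\alpha(s)}.$$
If $s_1\ge\dots\ge s_m$ are the eigenvalues of $B^\top B$, the *global* and *local information* are
$$G(B)=\sum_{j=1}^m g_\alpha(s_j),\qquad H(B)=\sum_{j=1}^m h_\alpha(s_j).$$

Informally, $G$ is the average information per row in a correctly matched sample. The quantity $H$ is the information in the last row, once the other rows have been used to learn $B$. We show that
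$$\text{almost exact recovery occurs at }G=\log n,\qquad\text{exact recovery at }\min\{G,H/2\}=\log n.$$

### 1.2 Related Works

1. *One response.* Unnikrishnan et al. (2018) studied identifiability without noise, and Hsu et al. (2017) studied algorithms and coefficient estimation. Write $\mathrm{snr}=\|B\|^2$. Pananjady et al. (2018) showed that exact recovery is possible if $\log\mathrm{snr}\ge C\frac n{n-d}\log n$ for an unspecified constant $C$, and impossible if $\mathrm{snr}\le n^{2-\epsilon}$. The closest work is that of Lufkin et al. (2024). They found the sharp thresholds $n^2$ for almost exact recovery and $n^4$ for exact recovery when $d=o(n)$. The sharp thresholds for $d$ proportional to $n$ remained open.

2. *Several responses.* Zhang et al. (2022) gave a necessary condition in terms of $\log\det(I+B^\top B)$. Their sufficient conditions involve the stable rank of $B$ and unspecified constants. Zhang and Li (2023) predicted phase transitions by message-passing heuristics.

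3. *Known coefficients.* If $B$ is given, the problem is database alignment (Cullina et al., 2018; Dai et al., 2019; Kunisky and Niles-Weed, 2022). Wee et al. (2026) and Wang and Hu (2026) treat several views.

4. *Unknown rotations.* In Procrustes matching, $m=d$ and $B$ is a multiple of an orthogonal matrix (Wang et al., 2022; Even et al., 2024; Niu et al., 2026). That model lies outside (1).

Our starting point is the work of Cai, Li and Ma (2020) on structured principal subspaces. They integrate the nuisance factor of a low-rank signal against a Gaussian prior, following Cai and Zhang (2018). They then compare the divergence in the resulting spiked covariance model with the local entropy of the constraint set.

Shuffled regression has this form, although they do not consider it. The candidate subspaces are $\Pi\,\mathrm{span}(X)$, the nuisance factor is $B$, and their trace-maximizing estimator is least squares. Their bounds hold up to constant factors. Here such constants become exponents of the signal-to-noise ratio, so the comparison must be made exactly.

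### 1.3 Main Contribution

We make three contributions. First, we prove matching lower and upper bounds for both notions of recovery under (1). To our knowledge the sharp thresholds in this regime are new even for $m=1$. The factor $n/(n-d)$ in the sufficient condition of Pananjady et al. (2018) turns out to be necessary for almost exact recovery. For exact recovery with one response it plays no role until $d=n/2$.

Second, we bound the likelihood of a wrong permutation in terms of its number of cycles, with the unknown coefficients integrated out (Lemma 4). This one inequality gives both sides of the all-or-nothing transition.

Third, we obtain thresholds for underdetermined designs and for many weak responses.

Several devices are borrowed. Truncating a first moment on all subsets of rows follows Wu et al. (2022). The trace inequality for cycles and the second moment over transpositions come from Cullina et al. (2018) and Dai et al. (2019). Estimation by pairwise tests goes back to Le Cam and Birgé (1983).

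### 1.4 Organization and Notation

Section 2 states the lower bounds. Section 3 defines the estimators and states the upper bounds. Section 4 works out special cases, and Section 5 discusses limitations. The proofs are in the appendices.

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. The density of $N(0,\Sigma)$ is $\phi_\Sigma$, and $\phi=\phi_I$. The set of $d\times m$ matrices with orthonormal columns is $O(d,m)$. For $A\subset[n]$, $X_A$ consists of the rows indexed by $A$. The number of cycles of $\pi$, including fixed points, is $\mathrm{cyc}(\pi)$.

We abbreviate $g=g_\alpha$, $h=h_\alpha$, $\omega(s)=s/(1+s)$ and $\omega_j=\omega(s_j)$. "W.h.p." means with probability tending to one. Constants $c,C$ may depend on $\alpha$, $C_0$ and tolerances fixed earlier, but never on $n$ or $B$.

## 2. Minimax Lower Bounds via Gaussian Priors

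Fix $B_0$ satisfying (1), with eigenvalues $s_j$ as in Definition 2. For $\eta\in(0,1)$, consider the parameter spaces
$$\Theta_0=\{B:B^\top B=B_0^\top B_0\},\qquad \Theta_\eta=\{B:|s_j(B)-s_j|\le\eta s_j\text{ for all }j\}.$$

**Theorem 1.** *Assume (1), and fix $\epsilon,\eta\in(0,1/2)$.*

*(a) If $G(B_0)\le(1-\epsilon)\log n$, then*
$$\sup_{\hat\pi}\ \inf_{B\in\Theta_0,\ \pi^*}E\,\mathrm{ov}(\hat\pi,\pi^*)\to0.$$

*(b) If $H(B_0)\le(2-\epsilon)\log n$, then*
$$\sup_{\hat\pi}\ \inf_{B\in\Theta_\eta,\ \pi^*}P(\hat\pi=\pi^*)\to0.$$

The function $G$ is constant on $\Theta_0$, and $H$ varies by a factor $1+O(\eta)$ on $\Theta_\eta$ (Lemma 1). Thus neither bound comes from including much weaker signals in the parameter space.

The two parts reflect two scales of the entropy of the symmetric group. In (a), the information $nG$ falls short of the total entropy $n\log n$. In (b), the information $H$ falls short of the entropy $2\log n$ of a transposition.

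## 3. Upper Bounds via Subset Likelihoods and Pairwise Tests

The estimator has two stages. The first leaves at most $\delta n$ errors, and the second removes them.

**First stage.** For a positive semidefinite $m\times m$ matrix $S$, define
$$p_S(A,\pi)=\int\prod_{i\in A}\phi\big(Y_i-S^{1/2}U^\top X_{\pi(i)}\big)\,dU,\qquad \hat L_S(A,\pi)=\frac{p_S(A,\pi)}{\prod_{i\in A}\phi_{\hat\Sigma}(Y_i)}.$$
Here $U$ is uniform on $O(d,m)$ and $\hat\Sigma=Y^\top Y/n$.

Put $C_2=3C_0+5$. Let $\mathcal S$ be a set of matrices whose square roots form an $n^{-C_2}$-net of the positive semidefinite matrices of Frobenius norm at most $n^{C_0}$. We may take $\log|\mathcal S|\le Cm^2\log n=o(n)$.

Given $\epsilon,\delta\in(0,1)$, set $\eta=\epsilon\delta/40$. Let $\tilde\pi$ be any permutation $\pi$ for which some $S\in\mathcal S$ and some integer $\tau\in[(1+\epsilon)\log n,\,n]$ satisfy
$$\log\hat L_S([n],\pi)\ge(1-\eta)\tau n,\qquad \log\hat L_S(A,\pi)\le\tau(|A|+\eta n)\quad\text{for all }A\subset[n].\tag{2}$$
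The second condition prevents the likelihood from being concentrated on a small set of rows.

**Second stage.** Fix a small $\eta_1>0$, and take $\delta\le\eta_1/8$. Suppose $\pi$ and $\pi'$ differ exactly on a nonempty set $T$ with $|T|\le2\delta n$. Among the pairs on which they agree, use the first $\lceil(1-\eta_1)n\rceil$ for training and the next $\lfloor\eta_1n/2\rfloor$ for validation.

Write $(X^\circ,Y^\circ)$ for the matched training data. Let $U_1$ be an orthonormal basis for the span of all columns of
$$(X^{\circ\top}X^\circ)^iX^{\circ\top}Y^\circ,\qquad 0\le i\le D=\lceil\log n\,\log\log n\rceil.\tag{3}$$
Let $q$ be the centered Gaussian density whose covariance is the empirical second moment of $(U_1^\top X_{\pi(i)},Y_i)$ on the validation pairs. Say that $\pi$ *beats* $\pi'$ if
$$\prod_{i\in T}q(U_1^\top X_{\pi(i)},Y_i)>\prod_{i\in T}q(U_1^\top X_{\pi'(i)},Y_i).$$
Let $\hat\pi$ be the permutation in the Hamming ball of radius $\delta n$ around $\tilde\pi$ that beats every other member of the ball. If either stage has no solution, its output is arbitrary.

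**Theorem 2.** *Assume (1), and fix $\epsilon\in(0,1)$. The following statements hold uniformly over $\pi^*$ and over all $B$ satisfying the stated conditions.*

*(a) If $G(B)\ge(1+\epsilon)\log n$, then for each fixed $\delta$, w.h.p. $\tilde\pi$ makes at most $\delta n$ errors. Letting $\delta\to0$ slowly gives almost exact recovery.*

*(b) If also $H(B)\ge(2+\epsilon)\log n$, then $P(\hat\pi=\pi^*)\to1$ for suitable $\eta_1,\delta$ depending only on $(\epsilon,\alpha,C_0)$.*

Together with Theorem 1, this identifies both thresholds. It also shows that no positive fraction of the matching can be recovered below the threshold for almost exact recovery.

## 4. Applications

Below, a threshold means that Theorem 2 applies when the stated quantity exceeds it by a factor $1+\epsilon$. Theorem 1 applies when the quantity is below it by a factor $1-\epsilon$. The calculations are in Appendix B.

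### 4.1 Few Responses

**Corollary 1.** *Let $\alpha<1$ and $m=o(\log n)$, and put $J=\frac12\log\det(I+B^\top B)$. The thresholds for almost exact and exact recovery are, respectively,*
$$(1-\alpha)J=\log n\qquad\text{and}\qquad\min\{1-\alpha,\tfrac12\}\,J=\log n.$$
*For $m=1$ they are*
$$\frac{\log\mathrm{snr}}{\log n}=\frac2{1-\alpha}\qquad\text{and}\qquad\frac{\log\mathrm{snr}}{\log n}=\max\Big\{4,\frac2{1-\alpha}\Big\}.$$

Thus the threshold $n^4$ of Lufkin et al. (2024) persists up to $d=n/2$. Beyond that point, recovery jumps from a vanishing fraction of the rows to all of them.

### 4.2 Underdetermined Designs

When $d>n$, least squares has zero residual for every permutation. Recovery is nevertheless possible.

**Corollary 2.** *Let $\alpha>1$ and $\min_js_j\to\infty$. Both thresholds are at*
$$m=\frac{2\log n}{1+(\alpha-1)\log(1-1/\alpha)}.$$
*Below this number of responses, Theorem 1(a) applies whatever the values of the $s_j$.*

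### 4.3 Many Weak Responses

**Corollary 3.** *If $\|B\|\to0$, both thresholds are at $\|B^\top B\|_F^2=4\alpha\log n$.*

With known coefficients, the information in this regime is proportional to $\sum_js_j$. Not knowing them replaces this sum by one proportional to $\sum_js_j^2$. This parallels the weak-signal regime of Cai, Li and Ma (2020).

## 5. Discussions

### 5.1 Computation

Both stages search over exponentially many permutations, so the results are information-theoretic. Least squares is NP-hard in the worst case already for one response (Pananjady et al., 2018). We make no claim about polynomial-time procedures near the thresholds.

### 5.2 Extensions and Future Work

The case $\alpha=1$ is excluded because the smallest singular values of $X$ then affect the local information. The bound on $m$ makes the $m^2$ parameters of $B^\top B$ cheap to learn. For $m^2$ of order $n\log n$ they need not be, and the formulas may change. We also assume a Gaussian design and a known noise variance. These restrictions are left for future work.

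## Appendix A. Proof of the Main Theorems

We use the following published results.

**(F1)** (Davidson and Szarek, 2001.) With probability at least $1-2e^{-a^2/2}$, the $\min(t,d)$ singular values of a standard Gaussian $t\times d$ matrix lie in $[\,|\sqrt t-\sqrt d|-a,\ \sqrt t+\sqrt d+a\,]$.

**(F2)** (See Tulino and Verdú, 2004.) For any limit $\alpha\in(0,\infty)$ of $d/n$, the spectral law of $XX^\top/d$ converges to a Marchenko–Pastur law $\mu_\alpha$. It has mean $1$, variance $1/\alpha$ and an atom $(1-\alpha)_+$ at zero. With $v=v_\alpha(s)$,
$$\tfrac1d\operatorname{tr}(I+sX^\top X/d)^{-1}\to v,\qquad\int\log(1+s\lambda)\,d\mu_\alpha=\log(1+sv)+\alpha(v-1-\log v).$$

**(F3)** (Adamczak, 2015.) Let $\zeta$ be a centered random vector whose $1$-Lipschitz functions are sub-Gaussian with an absolute constant. Then
$$P\big(|\zeta^\top M\zeta-E\zeta^\top M\zeta|\ge a\big)\le2\exp\big(-c\min\{a^2/\|M\|_F^2,\ a/\|M\|\}\big).$$
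This applies to standard Gaussian vectors. It also applies to $\zeta=(\sqrt d\,U,W)$, where $U$ is uniform on $O(d,m)$, $m<d$, and $W$ is an independent standard Gaussian matrix. This follows from the log-Sobolev inequality on $SO(d)$ (Meckes, 2019, Chapter 5) and tensorization. This $\zeta$ has identity covariance.

Apply (F3) on a $1/2$-net of the Frobenius sphere. For $t$ independent standard Gaussian vectors $\xi_i\in\mathbb R^r$, we get, with probability at least $1-2e^{-a}$,
$$\Big\|\sum_{i}(\xi_i\xi_i^\top-I)\Big\|_F\le C\big(\sqrt{t(r^2+a)}+r^2+a\big).\tag{4}$$

By symmetry we take $\pi^*=\mathrm{id}$ when computing probabilities. Our procedures are invariant under rotations of the covariates. We may therefore replace $B$ by $U(B^\top B)^{1/2}$, with $U$ uniform on $O(d,m)$. The columns of $B$ and $Y$ in an eigenbasis of $B^\top B$ are written $b_j$ and $y_j$.

The event $\mathcal B=\{\|X\|_F,\|Y\|_F\le n^{C_0+2}\}$ holds w.h.p. On $\mathcal B$, consider any function $\sum_{i\in A}\log\phi(Y_i-B'^\top X_{\pi(i)})$ of $B'$ with $\|B'\|_F\le2n^{C_0}$. Moving $B'$ by at most $n^{-C_2}$ changes it by at most one.

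We need four lemmas. Put $\psi(z)=(z-1-\log z)/2$. For $A\subset[n]$, let $\lambda_1,\dots,\lambda_{|A|}$ be the eigenvalues of $X_AX_A^\top/d$, and define
$$K_A(s)=\sum_i\psi\Big(\frac{1+s\lambda_i}{1+s}\Big),\qquad V_A(s)=\Big(X_A^\top X_A+\frac dsI\Big)^{-1},\qquad\Lambda_A(s)=1+\operatorname{tr}V_A(s).$$
We set $V_A(0)=0$. Under the prior $b\sim N(0,(s/d)I)$, the matrix $V_A(s)$ is the posterior covariance of $b$ given the rows in $A$.

**Lemma 1.** *Fix $\eta>0$.*

*(a) We have $g(s),h(s)\ge c\,\omega(s)^2$. Multiplying $s$ by $1\pm\eta$, for $\eta<1/2$, changes $h(s)$ by a factor $1+O(\eta)$.*

*(b) W.h.p., for all $A$ and $s$,*
$$K_A(s)\le(|A|+\eta n)g(s),\qquad K_{[n]}(s)\ge(1-\eta)ng(s).$$

*(c) There is $\eta_1>0$ such that, for each fixed $A$ with $|A|\ge(1-\eta_1)n$, the following holds with probability at least $1-e^{-cn}$. The nonzero eigenvalues of $X_A^\top X_A/d$ lie in a fixed interval $[c_0,1/c_0]$, and for all $s$,*
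$$\Big|\frac12\log\frac{1+s}{\Lambda_A(s)}-h(s)\Big|\le\eta h(s),\qquad\|V_A(s)\|\le\frac{C\omega(s)\Lambda_A(s)}d.$$

**Lemma 2.** *Let $q(x,y)$ be a centered Gaussian density with mutual information $I(q)$ between $x$ and $y$. Let $Q$ be the law of $k$ independent pairs from $q$. Put*
$$R_\pi=\prod_i\frac{q(x_{\pi(i)},y_i)}{q(x_i,y_i)},$$
*and write $R_{ii'}$ when $\pi$ is the transposition of $i$ and $i'$.*

*(a) If $\pi$ has no fixed point, then $E_QR_\pi^{1/2}\le e^{-kI(q)/2}$. Also, $E_Q(R_{12}R_{13})^{1/2}\le e^{-3I(q)/2}$.*

*(b) Let $p$ be another centered Gaussian density, with product law $P$. Suppose $\|\Sigma_p^{-1/2}\Sigma_q\Sigma_p^{-1/2}-I\|_F\le1/(4t)$ for some $t\ge2$. Then, for every event $\mathcal E$,*
$$P(\mathcal E)\le e^kQ(\mathcal E)^{1-1/t},\qquad I(p)\le(1+1/t)I(q)+t+1.$$

Define $L_S(A,\pi)$ like $\hat L_S(A,\pi)$, with $\hat\Sigma$ replaced by $I+B^\top B$. Call $\pi$ *$(S,\tau,\eta)$-regular* if $\log L_S(A,\pi)\le\tau(|A|+\eta n)$ for all $A\subset[n]$.

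**Lemma 3.** *Let $S=B^\top B$ and $\tau\ge\max\{G(B),\frac12\log n\}$, and fix $\eta>0$. W.h.p. the identity is $(S,\tau,\eta)$-regular and*
$$\log L_S([n],\mathrm{id})\ge nG(B)-\eta\tau n.$$
*Moreover, w.h.p. $|\log\hat L_{S'}(A,\pi)-\log L_{S'}(A,\pi)|\le Cn$ for all $S'$, $A$ and $\pi$.*

**Lemma 4 (Cycle Bound).** *For every $S$ with $\|S^{1/2}\|_F\le n^{C_0}$, every $\pi$, all $\tau,\eta>0$ and every integer $N\ge2$,*
$$E\big[L_S([n],\pi)\,\mathbf 1\{\pi\text{ is }(S,\tau,\eta)\text{-regular}\}\,\mathbf 1_{\mathcal B}\big]\le\exp\Big(\tau\Big(\mathrm{cyc}(\pi)+\frac nN+\eta n\Big)+CNm^2\log n\Big).$$

Finally, the number of permutations with $n-j$ cycles is the $j$-th elementary symmetric polynomial in $1,\dots,n-1$. Hence
$$\#\{\pi:\mathrm{cyc}(\pi)=n-j\}\le2^nn^j.\tag{5}$$

### A.1 Upper Bounds

**Proof of Theorem 2(a).** Take $\tau=\lceil G(B)\rceil$, which is at most $n$ by (1). Take $S\in\mathcal S$ with square root nearest to $(B^\top B)^{1/2}$. Lemma 3, applied with $\eta/2$, shows that the identity satisfies (2) w.h.p.

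Suppose $\pi$ makes more than $\delta n$ errors. Each nontrivial cycle has length at least two, so $j=n-\mathrm{cyc}(\pi)\ge\delta n/2$. Work on $\mathcal B$ and on the last event of Lemma 3. If $(\pi,S,\tau)$ satisfies (2), then $\pi$ is $(S,\tau,2\eta)$-regular and $\log L_S([n],\pi)\ge(1-2\eta)\tau n$. By Lemma 4 and Markov's inequality, this has probability at most
$$\exp\big(-\tau j+4\eta\tau n+\tau n/N+o(n)\big).$$

Take $N=\lceil40/(\epsilon\delta)\rceil$, and note that $\tau-\log n\ge\epsilon\tau/2$. Sum over $\pi$ using (5), and over $S\in\mathcal S$. For each $\tau$ the total is at most
$$\exp\Big(-\tau n\Big(\frac{\epsilon\delta}4-4\eta-\frac1N\Big)+O(n)\Big)\le\exp\Big(-\frac{\epsilon\delta}8\,n\log n+O(n)\Big).$$
Summing over $\tau$ completes the proof. ∎

**Proof of Theorem 2(b).** By part (a), it suffices to show that w.h.p. the identity beats every other permutation within distance $2\delta n$. Choose $\eta>0$ and $t\ge2$ with
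$$\frac{1-1/t}{1+1/t}(1-2\eta)(2+\epsilon)\ge2+\frac\epsilon2.$$
Take $\eta_1$ from Lemma 1(c). Fix the disagreement set $T$, and let $A$ be its training set. Write $H=H(B)$, $V_j=V_A(s_j)$ and $\Lambda_j=\Lambda_A(s_j)$.

*Part I. The training rows retain the local information.* Let $\hat b_j=V_jX_A^\top(y_j)_A$ be the ridge estimate of $b_j$. Given $X$, the errors $b_j-\hat b_j$ are linear in disjoint blocks of the vector $\zeta$ of (F3), and have covariances $V_j$. Hence
$$\Xi=\sum_j\frac{1+\|b_j-\hat b_j\|^2}{\Lambda_j}$$
has conditional mean $m$.

By Lemma 1, the matrix of this quadratic form has operator norm at most $C/d$. Its squared Frobenius norm is at most $C\sum_j\omega_j^2/d\le CH/d$. Since $H\ge\log n$, (F3) gives $\Xi\le m+\eta H$ with probability at least $1-e^{-cn}$.

For $z\in[c_0,1/c_0]$, expand $(z+1/s)^{-1}$ as a geometric series around $z=1/c_0$. Truncation at degree $D$ gives relative error at most $(1-c_0^2)^{D+1}$, which is smaller than every power of $1/n$. Thus $\hat b_j$ is within $n^{-C_0-2}$ of a vector $b_j'$ in the span (3).

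Let $p$ be the law of $(U_1^\top X_i,Y_i)$ for a fresh row, given $B$ and the training rows. Conditional entropy is at most cross entropy. Using the Gaussian predictors with means $b_j'^\top X_i$ and variances $\Lambda_j$, we obtain
$$I(p)\ge\frac12\sum_j\Big[\log\frac{1+s_j}{\Lambda_j}+1-\frac{1+\|b_j-b_j'\|^2}{\Lambda_j}\Big]\ge(1-2\eta)H.$$

*Part II. The validation rows estimate $p$.* The dimension of $p$ is at most $m(D+2)=o(\sqrt n)$. By (4), the hypothesis of Lemma 2(b) holds for $p$ and $q$ with probability at least $1-e^{-cn}$.

*Part III. Union bounds.* The constants $c$ above do not depend on $\delta$. Choose $\delta$ so small that there are at most $e^{cn/2}$ sets $T$ with $|T|\le2\delta n$. The conclusions of Parts I and II then hold w.h.p. for all these sets.

For each $T$, those conclusions depend only on $B$ and the rows outside $T$. Condition on these, and let $\pi$ have disagreement set $T$ of size $k$. By Lemma 2, the probability that the identity fails to beat $\pi$ is at most
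$$e^k\exp\big(-k(1-1/t)I(q)/2\big)\le n^{-k(1+\epsilon/5)}$$
for large $n$. At most $n^k$ permutations have $k$ disagreements. The sum over $k\ge2$ therefore tends to zero. ∎

### A.2 Minimax Lower Bounds

**Proof of Theorem 1(a).** Let $\pi^*$ be uniform, and let $B=US^{1/2}$ with $S=B_0^\top B_0$ and $U$ uniform. The posterior probability of $\pi$ is proportional to $L_S([n],\pi)$.

The average $Z=\frac1{n!}\sum_\pi L_S([n],\pi)$ is the likelihood ratio of the data with respect to the product of the laws of $X$ and $Y$. Hence $P(Z\le1/n)\le1/n$.

Fix $\delta\in(0,1)$, and set
$$\tau=(1-\epsilon)\log n,\qquad\eta=\epsilon\delta/4,\qquad N=\lceil4/(\epsilon\delta)\rceil.$$
Let $\pi'$ be a posterior draw. It has the same joint law with the data as $\pi^*$, so by Lemma 3 it is $(S,\tau,\eta)$-regular w.h.p.

Condition on $\pi^*=\mathrm{id}$. A permutation with at least $\delta n$ fixed points has at least $\delta n$ cycles. By Lemma 4 and (5), the expected sum of $L_S([n],\pi)\mathbf 1_{\mathcal B}$ over regular permutations of this kind is at most
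$$\sum_{r\ge\delta n}2^nn^{n-r}\exp\big(\tau(r+\epsilon\delta n/2)+o(n)\big)\le n!\,\exp\Big(-\frac{\epsilon\delta}2n\log n+O(n)\Big).$$
Their posterior mass therefore vanishes in probability. Since $\delta$ is arbitrary, $E\,\mathrm{ov}(\pi',\pi^*)\to0$.

Let $\bar\Pi$ be the posterior mean of the permutation matrix. We have shown that $E\|\bar\Pi\|_F^2=o(n)$. For any estimator with permutation matrix $\hat\Pi$,
$$nE\,\mathrm{ov}(\hat\pi,\pi^*)=E\langle\hat\Pi,\bar\Pi\rangle\le\big(nE\|\bar\Pi\|_F^2\big)^{1/2}=o(n).\qquad∎$$

**Proof of Theorem 1(b).** Let $\pi^*$ be uniform, and draw independent columns $b_j\sim N(0,(s_j/d)I)$. By (F1) and $m=o(d)$, we have $B\in\Theta_\eta$ w.h.p.The success probability of any estimator is at most the square root of the expected posterior probability of $\pi^*$, by the Cauchy–Schwarz inequality. Take $\pi^*=\mathrm{id}$, and let $R^*_{ii'}$ be the posterior odds of the transposition $(i\,i')$ against the identity. It suffices to prove that $\sum_{i<i'}R^*_{ii'}\to\infty$ in probability.

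*Part I. A Gaussian approximation.* Let $T$ consist of the last $\lfloor n/\log n\rfloor$ rows, and let $A=T^c$. Given the correctly matched rows in $A$, the columns $b_j$ are independent $N(\hat b_j,V_j)$ vectors, where $V_j=V_A(s_j)$. Put
$$\hat B=(\hat b_1,\dots,\hat b_m),\qquad\Lambda_j=\Lambda_A(s_j),\qquad\Lambda=\mathrm{diag}(\Lambda_j),\qquad\Gamma=\Lambda^{-1/2}\hat B^\top\hat B\Lambda^{-1/2}.$$
Let $U_1$ be an orthonormal basis of the column space of $\hat B$. Let $q$ be the law of $(U_1^\top x,y)$ when $x\sim N(0,I_d)$ and $y\mid x\sim N(\hat B^\top x,\Lambda)$.

Given $X$, the vector $\hat b_j$ is centered Gaussian with covariance $(s_j/d)I-V_j$. This matrix has $\min(|A|,d)$ nonzero eigenvalues, all within a constant ratio of one another. Thus w.h.p. $\|\hat b_j\|^2=(1+o(1))(s_j-\operatorname{tr}V_j)$ for all $j$. Hadamard's inequality and Lemma 1(c) give
$$I(q)=\tfrac12\log\det(I+\Gamma)\le(1+o(1))H(B_0)\le(2-\epsilon/2)\log n.\tag{6}$$

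Given $B$ and the rows in $A$, the pairs $(U_1^\top X_i,Y_i)$, $i\in T$, are independent with a common Gaussian law $p$. Put $\Delta=B-\hat B$. In the coordinates $(U_1^\top x,\,y-\hat B^\top x)$, the covariances of $q$ and $p$ are
$$\begin{pmatrix}I&0\\0&\Lambda\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}I&U_1^\top\Delta\\\Delta^\top U_1&I+\Delta^\top\Delta\end{pmatrix}.$$
The columns of $\Delta$ are conditionally independent $N(0,V_j)$ vectors, and $\|V_j\|\le C\Lambda_j/d$. Hence, given the rows in $A$,
$$E\|U_1^\top\Delta\Lambda^{-1/2}\|_F^2+E\|\Lambda^{-1/2}(I+\Delta^\top\Delta)\Lambda^{-1/2}-I\|_F^2\le Cm^2/d\to0.$$
So w.h.p. Lemma 2(b) applies in both directions, for some $t=t_n\to\infty$.

*Part II. Many transpositions are ambiguous under $q$.* For $i\ne i'$ in $T$, set
$$x=\frac{X_i-X_{i'}}{\sqrt2},\qquad y=\frac{Y_i-Y_{i'}}{\sqrt2},\qquad a=\Lambda^{-1/2}\hat B^\top x,\qquad z=\Lambda^{-1/2}y.$$
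The ratio in Lemma 2 is $R_{ii'}=e^{-2\langle a,z\rangle}$. Define
$$\mathcal E_{ii'}=\big\{\|a\|^2\le20\log n,\ |\langle a,z\rangle|\le20\sqrt{\log n}\big\}.$$

Tilting $Q$ by $R_{ii'}^{1/2}$ has normalizing constant $e^{-I(q)}$. Under the tilted law, $a\sim N(0,\Gamma(I+\Gamma)^{-1})$ and $z\sim N(0,I)$ are independent. Consequently
$$E\langle a,z\rangle^2=E\|a\|^2\le2I(q)\le4\log n,$$
and $\mathcal E_{ii'}$ has tilted probability at least $1/2$. Therefore $Q(\mathcal E_{ii'})\ge e^{-I(q)}n^{-o(1)}$.

For three distinct indices, Lemma 2(a) gives $Q(\mathcal E_{ii'}\cap\mathcal E_{ii''})\le e^{-3I(q)/2}n^{o(1)}$. By Part I, both estimates also hold under $p$.

Let $M$ count the events $\mathcal E_{ii'}$ that occur. Condition on $B$ and the rows in $A$. Events for disjoint pairs are then independent, so by (6),
$$EM\ge n^{\epsilon/2-o(1)},\qquad\frac{\operatorname{Var}M}{(EM)^2}\le\frac1{EM}+n^{-1+o(1)}e^{I(q)/2}\to0.$$
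Thus $M\ge n^{\epsilon/3}$ w.h.p.

*Part III. They are also ambiguous under the posterior.* Fix $i,i'\in T$. Replacing these two rows by their normalized sum and difference preserves the model. The transposition then only changes the sign of $x$.

Let $\tilde b_j$ and $\tilde V_j$ be the posterior means and covariances given the $n-1$ rows other than $(x,y)$. Put $\tilde\Lambda_j=1+x^\top\tilde V_jx$ and $\tilde a_j=\tilde b_j^\top x/\sqrt{\Lambda_j}$. Given those rows and $x$, the $z_j$ are independent $N(\tilde a_j,\tilde\Lambda_j/\Lambda_j)$ variables. Hence
$$\log R^*_{ii'}=-2\sum_j(\Lambda_j/\tilde\Lambda_j)\,\tilde a_jz_j.$$
Each estimate in the rest of this part fails with probability $O(n^{-4})$, simultaneously for all $j$.

The matrix $V_j-\tilde V_j$ is positive semidefinite, independent of $x$, and of rank at most $|T|$. Its norm is at most $C\omega_j^2\Lambda_j/d$. For $s_j\ge1$ this follows from Lemma 1(c). For $s_j<1$ the resolvent identity bounds it by $(s_j/d)^2\|X\|^2$. Therefore
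$$\delta_j:=x^\top(V_j-\tilde V_j)x/\Lambda_j\le C\omega_j^2/\log n.$$
By Lemma 1(a), $\sum_j\delta_j=O(1)$ and $\max_j\delta_j=O(1/\log n)$.

Given $X$, the coordinates of $\tilde a-a$ are independent $N(0,\delta_j)$ variables. So (F3) gives $\|\tilde a-a\|=O(1)$. Applying (F3) to $x^\top V_jx$ gives $\max_j|\tilde\Lambda_j/\Lambda_j-1|=o(1)$.

When $\|a\|^2\le20\log n$, the vector $w$ with coordinates $w_j=(\Lambda_j/\tilde\Lambda_j)\tilde a_j-a_j$ thus has norm $o(\sqrt{\log n})$. Also $\|\tilde a\|=O(\sqrt{\log n})$. The conditional Gaussian law of $z$ now gives
$$|\log R^*_{ii'}-\log R_{ii'}|=2|\langle w,z\rangle|=o(\log n).$$

A union bound shows that w.h.p. $R^*_{ii'}\ge n^{-o(1)}$ for every pair counted by $M$. Hence $\sum R^*_{ii'}\ge n^{\epsilon/3-o(1)}\to\infty$. ∎

## Appendix B. Calculation of the Information Quantities

**Proof of Lemma 1.** Put $f_s(\lambda)=\psi(1+\omega(s)(\lambda-1))$, so that $K_A(s)=\sum_if_s(\lambda_i)$. By (F2),
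$$g_\alpha(s)=\int f_s\,d\mu_\alpha.$$
On a bounded interval of nonnegative $\lambda$,
$$f_s(\lambda)\ge c\,\omega(s)^2(\lambda-1)^2,\qquad|f_s'(\lambda)|\le\frac{C\omega(s)^2}{\min(\lambda,1)}.$$
The first inequality proves the bound on $g$ in (a).

*Proof of (b).* If $\alpha>1$, then (F1) and interlacing place the eigenvalues for all $A$ in a fixed interval $[c,C]$ w.h.p. The functions $f_s/g(s)$ are uniformly bounded there.

If $\alpha<1$, the eigenvalues lie in $[0,C]$ w.h.p. Convexity and $g(s)\ge(1-\alpha)f_s(0)$ again show that the functions $f_s/g(s)$ are uniformly bounded. In both cases they are uniformly Lipschitz on $[\gamma,C]$ for every $\gamma>0$.

For a Lipschitz function $u$, the statistic $n^{-1}\sum_iu(\sqrt{\lambda_i})$ is a $C/\sqrt{nd}$-Lipschitz function of $X$. A deviation of fixed size therefore has probability at most $e^{-cn^2}$. By (F2) and a union bound, the measures $n^{-1}\sum_i\delta_{\lambda_i}$ are close in the bounded Lipschitz metric to $\rho\mu_{\alpha/\rho}$, where $\rho=|A|/n$, uniformly in $A$. For $\rho=0$ this denotes the zero measure.

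The atoms at zero are $(|A|-d)_+/n$ and $(\rho-\alpha)_+$, which differ by $o(1)$. The limiting measures give mass $O(\sqrt\gamma)$ to $(0,\gamma]$, uniformly in $\rho$. Letting $\gamma\downarrow0$ yields, w.h.p. and uniformly in $A$ and $s$,
$$K_A(s)/n=\rho\,g_{\alpha/\rho}(s)+o(1)\,g_\alpha(s).$$
Since $v-1-\log v\ge0$, Definition 2 gives $g_{\alpha/\rho}\le g_\alpha$. This proves (b).

*Proof of (c).* Let $\nu$ be the empirical law of the $d$ eigenvalues of $X_A^\top X_A/d$. Then
$$s-\operatorname{tr}V_A(s)=\int\frac{s^2\lambda}{1+s\lambda}\,d\nu,\qquad\Lambda_A(s)=1+\int\frac s{1+s\lambda}\,d\nu.\tag{7}$$
For the limiting law corresponding to $A=[n]$, these equal $s(1-v)$ and $1+sv$.

Take $\eta_1$ small. With probability at least $1-e^{-cn}$, the law $\nu$ is supported on $\{0\}\cup[c_0,1/c_0]$ and is as close as desired to that limit. It has no atom at zero if $\alpha<1$. If $\alpha>1$, that atom is close to $1-1/\alpha$.

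On $[c_0,1/c_0]$, the logarithms of both integrands in (7) are Lipschitz uniformly in $s$. Both quantities therefore have arbitrarily small relative error, uniformly in $s$. Now
$$\frac{1+s}{\Lambda_A(s)}=1+\frac{s-\operatorname{tr}V_A(s)}{\Lambda_A(s)},$$
and a relative error in $z>0$ causes no larger relative error in $\log(1+z)$. This proves the first inequality in (c). The same formulas for the limiting law prove the claims about $h$ in (a).

If $\alpha<1$, then $\|V_A(s)\|\le s/(d(1+c_0s))$. If $\alpha>1$, then $\|V_A(s)\|\le s/d$ and $\Lambda_A(s)\ge c(1+s)$. These give the second inequality in (c). ∎

**Proof of Corollaries 1–3.** If $\alpha<1$, the equation for $v$ gives $sv\le\alpha/(1-\alpha)$. Hence $h(s)=\frac12\log(1+s)+O(1)$. The nonzero part of $\mu_\alpha$ has mass $\alpha$ and compact support in $(0,\infty)$. Hence $g(s)=\frac{1-\alpha}2\log(1+s)+O(1)$. Summing over $m=o(\log n)$ responses proves Corollary 1.

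Differentiating the formula in Definition 2 gives
$$g'(s)=\frac{1-v}{2(1+s)(1+sv)}\ge0.\tag{8}$$
If $\alpha>1$, then $v\to1-1/\alpha$ as $s\to\infty$. Therefore
$$g(\infty)=\frac{1+(\alpha-1)\log(1-1/\alpha)}2=\sum_{i\ge1}\frac{\alpha^{-i}}{2i(i+1)}\le\sum_{i\ge1}\frac{\alpha^{-i}}{4i}=\frac{h(\infty)}2.$$
Together with the monotonicity in (8), this proves Corollary 2.

As $s\to0$, we have $1-v\sim s/\alpha$. Thus $h(s)\sim s^2/(2\alpha)$, and (8) gives $g(s)\sim s^2/(4\alpha)$. This proves Corollary 3. ∎

## Appendix C. Proof of Technical Lemmas

**Proof of Lemma 2.** Let $\mathcal M$ be the integral operator with kernel $\sqrt{q(x,y)}$, and put $\beta_\ell=\operatorname{tr}(\mathcal M\mathcal M^*)^\ell$. Writing out the integrals shows that an $\ell$-cycle contributes the factor $\beta_\ell$ to $E_QR_\pi^{1/2}$. It also shows that $E_Q(R_{12}R_{13})^{1/2}=\beta_3$. Since $\mathcal M\mathcal M^*$ is positive, $\beta_\ell\le\beta_2^{\ell/2}$ for $\ell\ge2$.

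Let $\rho_i$ be the canonical correlations of $q$. A transposition changes their signs in the difference of two pairs. The Gaussian affinity formula then gives $\beta_2=\prod_i(1-\rho_i^2)^{1/2}=e^{-I(q)}$. This proves (a).

For (b), put $\Delta=\Sigma_p^{-1/2}\Sigma_q\Sigma_p^{-1/2}-I$. Then
$$\log\int p^tq^{1-t}=\frac t2\log\det(I+\Delta)-\frac12\log\det(I+t\Delta)\le\frac{t^2}2\|\Delta\|_F^2\le1.$$
Hölder's inequality gives the bound on $P(\mathcal E)$, and Jensen's inequality gives $\mathrm{KL}(p\|q)\le1$.

Let $\iota=\log(q/(q_xq_y))$, where $q_x$ and $q_y$ are the marginals. Under $q$, the variable $\iota-I(q)$ has the law of $\frac12\sum_i\rho_i(\xi_i^2-\xi_i'^2)$, with independent standard Gaussian variables $\xi_i,\xi_i'$. Hence $\log E_qe^{\iota/t}\le I(q)/t+I(q)/t^2$. The variational formula for relative entropy yields
$$I(p)\le\mathrm{KL}(p\|q)+E_p\iota\le(1+t)\,\mathrm{KL}(p\|q)+t\log E_qe^{\iota/t},$$
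which proves (b). ∎

**Proof of Lemma 3.** Define $L^{\rm G}(A)$ like $L_S(A,\mathrm{id})$, replacing $U$ by a matrix with independent $N(0,1/d)$ entries. Put
$$\Sigma_j=I+s_jX_AX_A^\top/d,\qquad\tilde\Sigma_j=\Sigma_j/(1+s_j),\qquad\xi_j=\Sigma_j^{-1/2}(y_j)_A.$$
Gaussian integration gives
$$\log L^{\rm G}(A)=\frac12\sum_j\big[\xi_j^\top(\tilde\Sigma_j-I)\xi_j-\log\det\tilde\Sigma_j\big].$$

Given $X$, the vectors $\xi_j$ are linear images of disjoint blocks of the vector $\zeta$ of (F3), each with identity covariance. The conditional mean of $\log L^{\rm G}(A)$ is therefore $\sum_jK_A(s_j)$.

W.h.p. $\|X\|^2\le Cd$, and then $\|\tilde\Sigma_j-I\|\le C\omega_j$ for every $A$. The quadratic form has bounded operator norm, and its squared Frobenius norm is at most $Cn\sum_j\omega_j^2\le Cn\tau$. By (F3), a deviation of $\eta\tau n/4$ has probability at most $2e^{-c\tau n}$. This survives a union bound over the $2^n$ subsets. Lemma 1(b) now gives both asserted bounds for $L^{\rm G}$, with $\eta/2$ in place of $\eta$.

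To compare $L^{\rm G}$ with $L_S$, write the Gaussian matrix as $UR$, with $U$ uniform and $R$ an independent upper triangular matrix. The entries of $\sqrt d\,R$ on and above the diagonal are independent. They are $\chi_{d-i+1}$ variables on the diagonal and standard Gaussian variables above it. Since $m=o(\sqrt d)$,
$$P\big(\|R-I\|_F\le n^{-C_2-C_0}\big)\ge e^{-Cm^2\log n}.$$
On $\mathcal B$, it follows that $L_S(A,\mathrm{id})\le e^{Cm^2\log n}L^{\rm G}(A)$ for all $A$.

Conversely, $p_S([n],\mathrm{id})$ is the true conditional density of $Y$ given $X$ when $U$ is uniform. Thus $E[L^{\rm G}([n])/L_S([n],\mathrm{id})]=1$, and w.h.p. $L_S([n],\mathrm{id})\ge L^{\rm G}([n])/n$. This proves the first two assertions.

For the last assertion, put
$$\xi_i=(I+B^\top B)^{-1/2}Y_i,\qquad\Delta=\frac1n\sum_i\xi_i\xi_i^\top-I,\qquad\Delta'=(I+\Delta)^{-1}-I.$$
Since $E\|\Delta\|_F^2=m(m+1)/n$, we have $\|\Delta\|_F\to0$ in probability. The difference of log-likelihood ratios has absolute value
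$$\frac12\Big|\,|A|\big(\log\det(I+\Delta)+\operatorname{tr}\Delta'\big)+\Big\langle\Delta',\sum_{i\in A}(\xi_i\xi_i^\top-I)\Big\rangle\Big|.$$
The first term is $O(n\|\Delta\|_F^2)$. By (4) with $a=n$ and a union bound, w.h.p. the second is $O(n\|\Delta\|_F)$ for all $A$. ∎

**Proof of Lemma 4.** It suffices to treat a fixed $B$. For $1\le\ell<N$, let $D_\ell$ be the union of the cycles of $\pi$ of length $\ell$. Let $D_N$ be the union of the remaining cycles. Put
$$A_\ell=D_1\cup\dots\cup D_\ell,\qquad L_\ell=L_S(A_\ell,\pi),\qquad L_0=1,\qquad R_\ell=L_\ell/L_{\ell-1}.$$
Set $\theta_\ell=1-1/\ell$ for $\ell\le N$, and $\theta_{N+1}=1$. Summation by parts gives
$$L_S([n],\pi)=\prod_{\ell=2}^NR_\ell^{\theta_\ell}\ \prod_{\ell=1}^NL_\ell^{\theta_{\ell+1}-\theta_\ell}.\tag{9}$$
The exponents in the second product are nonnegative and sum to one. Moreover,
$$\sum_\ell(\theta_{\ell+1}-\theta_\ell)|A_\ell|=\sum_\ell\frac{|D_\ell|}\ell\le\mathrm{cyc}(\pi)+\frac nN.$$
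If $\pi$ is regular, that product is therefore at most $\exp(\tau(\mathrm{cyc}(\pi)+n/N+\eta n))$.

Choose $U_0\in O(d,m)$ whose span contains the columns of $B$, and put $\xi_i=U_0^\top X_i$. Let $\mathcal B_\ell\supset\mathcal B$ be the event that $\|\xi_{D_\ell}\|_F$ and $\|Y_{D_\ell}\|_F$ are at most $n^{C_0+2}$. Each $A_\ell$ is invariant under $\pi$, so $R_\ell$ depends only on the rows in $A_\ell$. By (9) and successive conditioning, it remains to prove
$$E\big[R_\ell^{\theta_\ell}\mathbf 1_{\mathcal B_\ell}\mid\text{rows in }A_{\ell-1}\big]\le e^{Cm^2\log n},\qquad2\le\ell\le N.\tag{10}$$

*Part I. Reduction to $O(m^2)$ parameters.* There is a probability measure $\nu$, determined by the rows in $A_{\ell-1}$ and supported on $\|B'\|_F\le n^{C_0}$, such that
$$R_\ell=\int\prod_{i\in D_\ell}\frac{\phi(Y_i-B'^\top X_{\pi(i)})}{\phi_{I+B^\top B}(Y_i)}\,d\nu(B').$$
The components of the $X_i$ orthogonal to $U_0$ are independent of $(\xi,Y)$, and each occurs in only one factor. Integrating them out turns the $i$-th factor into $f(\xi_{\pi(i)},Y_i)$, where
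$$f(\xi,y)=\frac{\phi_\Omega(y-F^\top\xi)}{\phi_{I+B^\top B}(y)},\qquad F=U_0^\top B',\qquad\Omega=I+B'^\top(I-U_0U_0^\top)B'.$$

By Jensen's inequality, the expectation of $R_\ell^{\theta_\ell}$ over those components is at most
$$\sup_{F,\Omega}\ \prod_{i\in D_\ell}f(\xi_{\pi(i)},Y_i)^{\theta_\ell}.$$
Both parameters are $m\times m$ matrices of polynomial norm, and $\Omega\succeq I$. On $\mathcal B_\ell$, the logarithm of the product is $n^C$-Lipschitz in them. The supremum is therefore at most $e$ times the sum over a deterministic net of size $e^{Cm^2\log n}$.

*Part II. Opening the cycles.* Fix a point of the net. For every $\xi$ we have $Ef(\xi,Y_i)=1$.

Consider a cycle of length $k\ge\ell$, with factors $f_1,\dots,f_k$. If one factor is omitted, the remaining factors form a path. The first row of this path enters only through its response, so it can be integrated out, giving one. Repeating along the path shows that $E\prod_{a\ne b}f_a=1$ for every $b$. Hölder's inequality yields
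$$E\prod_{a=1}^kf_a^{1-1/k}=E\prod_{b=1}^k\Big(\prod_{a\ne b}f_a\Big)^{1/k}\le1.$$
Since $\theta_\ell\le1-1/k$, Jensen's inequality gives the same bound with exponent $\theta_\ell$. Distinct cycles involve independent rows. Each term of the sum over the net thus has expectation at most one, which proves (10). ∎
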